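\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\newtheorem{remk}[teo]{Remark}

\newcommand{\e}{\epsilon}
\newcommand{\mc}{\mathbb{C}}
\newcommand{\mz}{\mathbb{Z}}
\newcommand{\Ll}{\mathcal{L}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Zz}{\mathcal{Z}}
\newcommand{\Gg}{\mathcal{G}}
\newcommand{\Ee}{\mathcal{E}}
\newcommand{\Ff}{\mathcal{F}}
\newcommand{\rr}{\mathfrak{r}}
\newcommand{\Fr}{\widetilde{\rm Fr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ua}{\underline{a}}
\newcommand{\ub}{\underline{b}}
\newcommand{\uc}{\underline{c}}
\newcommand{\ud}{\underline{d}}
\newcommand{\uw}{\underline{\omega}}
\newcommand{\one}[1]{\overset{1}{#1}{}}
\newcommand{\two}[1]{\overset{2}{#1}{}}

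\begin{document}

\title[The center of the daisy graph algebra]{The Center of the Daisy Graph
Algebra at Roots of Unity.\\ An Elementary Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{17B37, 20G42, 53D30, 81R50}

\begin{abstract}
Let $\Sigma$ be a sphere with $n+1$ holes, $G={\rm SL}(2,\mc)$, and $\e$ a root
of unity of odd order. A theorem of Baseilhac and Roche identifies the center of
the graph algebra $\Ll_{0,n}^\e$ with a finite extension of $\Oo(G^n)$ carrying
the Fock--Rosly bracket. It also identifies the central elements fixed by the
quantum coadjoint action with a finite extension of the ring of functions on the
character variety of $\Sigma$, carrying the Atiyah--Bott--Goldman bracket. We
give a short proof which starts from the defining relations of the algebra. The
center is found by taking highest weight components, the bracket by computing five
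commutators, and the quantum coadjoint action by a telescoping sum. For $n\geq2$
the published formula for this action needs a correction, which we provide.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Sigma$ be a sphere with $n+1$ open disks removed, $n\geq 1$, and let
$G={\rm SL}(2,\mc)$. Let $\e$ be a primitive $l$-th root of unity, where
$l\geq3$ is odd. This paper is concerned with the specialization $\Ll_{0,n}^\e$
at $q=\e$ of the graph algebra of the daisy graph of $\Sigma$. Our purpose is to
obtain its center, together with its Poisson geometry, by elementary means.

Graph algebras were introduced by Alekseev--Grosse--Schomerus \cite{AGS} and
Buffenoir--Roche \cite{BuR} to quantize the Poisson structure of Fock--Rosly
\cite{FR} on $G^n={\rm Hom}(\pi_1(\Sigma),G)$. The algebra $\Ll_{0,n}^\e$ is
generated by the entries of $n$ matrices
$\left(\begin{smallmatrix}a_i&b_i\\c_i&d_i\end{smallmatrix}\right)$, one for
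each loop of the graph. Their quantum traces $\omega_i=\e a_i+\e^{-1}d_i$ are
central. Differentiating commutators with respect to $q$ gives the center
$\Zz(\Ll_{0,n}^\e)$ a Poisson bracket $\{\,,\,\}_{\rm QCA}$. Two vector fields
built from this bracket generate the quantum coadjoint action of a group $\Gg$.

On the classical side, let $T_l$ be the polynomial such that
$T_l(s+s^{-1})=s^l+s^{-l}$, and put
\[
\tilde G=\{(g,w)\in G\times\mc\mid T_l(w)=\Tr g\}.
\]
Denote the coordinates on the $i$-th factor of $\tilde G^n$ by
$L_i=\left(\begin{smallmatrix}\ua_i&\ub_i\\ \uc_i&\ud_i\end{smallmatrix}\right)$
and $\uw_i$. Let $X_G(\Sigma)=G^n/\!/G$ be the character variety, and let
$\tilde X_G'(\Sigma)$ be its $l^n$-fold branched covering defined by the
equations $T_l(\uw_i)=\Tr L_i$. The Fock--Rosly bracket $\{\,,\,\}_{\rm FR}$ and
the Atiyah--Bott--Goldman bracket $\{\,,\,\}_{\rm Gold}$ extend to these
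coverings by declaring the $\uw_i$ to be Casimir functions. We prove the main
root of unity theorem of Baseilhac--Roche \cite[Theorem 1.2]{BR1}:

\begin{teo}\label{main}\quad
\begin{enumerate}
\item There is an isomorphism of algebras
$\Fr\colon\Oo(\tilde G^n)\to\Zz(\Ll_{0,n}^\e)$ such that
\begin{equation}\label{Frdef}
\Fr(L_i)=\begin{pmatrix}T_l(\omega_i)-d_i^l&b_i^l\\ c_i^l&d_i^l\end{pmatrix},
\qquad \Fr(\uw_i)=\omega_i.
\end{equation}
\item It sends $\{\,,\,\}_{\rm FR}$ to $\{\,,\,\}_{\rm QCA}$.
\item It identifies the quantum coadjoint action with the simultaneous
conjugation of $L_1,\dots,L_n$, and restricts to an isomorphism of Poisson
algebras
\[
\big(\Oo(\tilde X_G'(\Sigma)),\{\,,\,\}_{\rm Gold}\big)\longrightarrow
\big(\Zz(\Ll_{0,n}^\e)^\Gg,\{\,,\,\}_{\rm QCA}\big).
\]
\end{enumerate}
\end{teo}

One point in (3) requires care. For $n=1$ our action is the one defined in
\cite{BR1}. For $n\geq2$ it is the diagonal action on the $n$ factors of the
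center, whose orbits are conjugacy classes, as \cite[Corollary 7.20]{BR1}
requires. The formula printed in \cite[Section 7.2.2]{BR1} gives a different
action, and for that one the statement (3) is false. We show this in
Remark~\ref{correction}. A smaller matter, the orientation of the loops in the
Fock--Rosly bracket, is settled in Remark~\ref{orientation}.

Let us recall the known approaches. In \cite{BR1} a localization of
$\Ll_{0,n}^\e$ is identified with $U_\e(\mathfrak{sl}(2))^{\otimes n}$ by the
Alekseev map. The theorem is then deduced from the results of De
Concini--Kac--Procesi \cite{DCK,DCKP} on the center of $U_\e$ and the dual group
$G^*$, and from those of Semenov-Tian-Shansky \cite{STS}. For arbitrary groups
and surfaces, Baseilhac--Faitg--Roche \cite{BFR}, continuing \cite{BR2},
describe the center and its invariants under Lusztig's quantum group. They also
rely on the Alekseev map and on \cite{DCKP}. Ganev--Jordan--Safronov \cite{GJS}
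treat surfaces with one boundary component by means of Poisson orders. For
${\rm SL}(2,\mc)$ there is also a route through stated skein algebras. It uses
their Frobenius morphism \cite{KQ} and, for the center \cite{KK2,Yu} and the
bracket \cite{KK1}, their embeddings in reduced skein algebras and quantum tori.

Our proof needs no embedding of $\Ll_{0,n}^\e$ in another algebra, and no result
about quantum groups at roots of unity. Besides the definition of the algebra, we
use only the classical theorem of Fock--Rosly (Theorem~\ref{FRteo}). There are
three steps.
\begin{itemize}
\item The product of $\Ll_{0,n}^\e$ is triangular with respect to the weights of
the $n$ factors. This reduces the computation of the center to the case $n=1$,
where it can be read off from a basis (Section~\ref{center}).
\item A derivation of $\Oo(\tilde G)$ is determined by its values on
$\uw,\uc,\ud$, and also by its values on $\uw,\ub,\ud$. We use the first triple
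in the left argument of the bracket and the second in the right argument. Five
brackets remain, and four of them come from elements which commute up to a power
of $q$ (Section~\ref{poisson}).
\item The bracket with the product $L_1\cdots L_n$ is a telescoping sum, whose
value exhibits the conjugation action (Section~\ref{invariants}).
\end{itemize}

Several ingredients are borrowed. The map \eqref{Frdef} is that of \cite{BR1}.
The presentation in Lemma~\ref{basis} is that of a generalized Weyl algebra in
the sense of Bavula \cite{Bav}. The triviality of the braiding on the Frobenius
image, of which Lemma~\ref{transparent} is an instance, is a basic tool of
\cite{GJS}. Leading terms are used to compute centers of skein algebras in
\cite{FKL,Yu}, with filtrations coming from triangulations. The role of the
boundary holonomy as a moment map is classical, and its version at roots of unity
is developed in \cite{GJS,BFR}. Our contribution is the pair of reductions in
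Theorems~\ref{centerteo} and~\ref{poissonteo}, and the correction mentioned
above.

\section{The daisy graph algebra}\label{defs}

This section fixes the definitions, with the conventions of \cite{BR1}. The
constructions go back to Majid \cite{Maj1,Maj2}. Put $A=\mc[q,q^{-1}]$ and
$[m]=(q^m-q^{-m})/(q-q^{-1})$. Denote by $E,F,K^{\pm1}$ the generators of
$U_q(\mathfrak{sl}(2))$, and set $E^{(k)}=E^k/[k]!$ and $F^{(k)}=F^k/[k]!$.

\subsection{The loop algebra}
The algebra $\Ll_{0,1}^A$ is the integral quantum coordinate algebra $\Oo_A$ of
$G$, with its product twisted by $R$-matrices. It is a free $A$-module, and it
specializes to $\Oo(G)$ at $q=1$. The coefficients $a,b,c,d$ of the
two-dimensional representation generate $\Oo_A$ \cite{DCL}. They generate
$\Ll_{0,1}^A$ too, since the twist is invertible over $A$ on each tensor power of
this representation. They satisfy the relations of the braided group
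${\rm SL}(2)$: the element $\omega=qa+q^{-1}d$ is central, and
\[
db=q^2bd,\qquad cd=q^2dc,\qquad cb-bc=(1-q^{-2})(ad-d^2),\qquad ad-q^2bc=1.
\]
We eliminate $a$ in favour of $\omega$. With $p(x)=1-\omega x+x^2$ the relations
become
\begin{equation}\label{rel}
db=q^2bd,\qquad cd=q^2dc,\qquad bc=-q^{-2}p(q^{-1}d),\qquad cb=-q^{-2}p(qd).
\end{equation}
The algebra is graded by $|b|=1$, $|c|=-1$, $|\omega|=|d|=0$. For homogeneous $u$
we have $du=q^{2|u|}ud$.

\begin{lem}\label{basis}
The monomials $b^k\omega^rd^s$ $(k\geq0)$ and $c^k\omega^rd^s$ $(k>0)$, where
$r,s\geq0$, form an $A$-basis of $\Ll_{0,1}^A$.
\end{lem}

\begin{proof}
They span by \eqref{rel}. At $q=1$ they form a basis of
$\Oo(G)=\mc[\omega,b,c,d]/(bc+p(d))$. A non trivial linear relation over $A$,
divided by the largest possible power of $q-1$, would contradict this.
\end{proof}

The coadjoint action is a right action of $K^{\pm1}$ and of the divided powers
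$E^{(k)}$, $F^{(k)}$ on $\Ll_{0,1}^A$. It is determined by
$u\cdot K=q^{2|u|}u$, the Leibniz rules
\begin{equation}\label{leibniz}
(uv)\cdot E=(u\cdot E)(v\cdot K)+u(v\cdot E),\qquad
(uv)\cdot F=(u\cdot F)v+(u\cdot K^{-1})(v\cdot F),
\end{equation}
and the values
\begin{equation}\label{action}
\begin{aligned}
\omega\cdot E&=0,& b\cdot E&=q(d-a),& c\cdot E&=0,& d\cdot E&=-qc,\\
\omega\cdot F&=0,& b\cdot F&=0,& c\cdot F&=a-d,& d\cdot F&=b.
\end{aligned}
\end{equation}
The operators $E$ and $F$ are locally nilpotent, of degrees $-1$ and $1$
respectively. Summing a geometric progression, we get from
\eqref{rel}--\eqref{action}
\begin{equation}\label{dm}
d^m\cdot E=-q^{2-m}[m]\,c\,d^{m-1},\qquad d^m\cdot F=q^{1-m}[m]\,d^{m-1}b.
\end{equation}

\subsection{Braided tensor product}
The daisy graph algebra $\Ll_{0,n}^A$ is the braided tensor product of $n$ copies
of $\Ll_{0,1}^A$. As an $A$-module it is $(\Ll_{0,1}^A)^{\otimes n}$. We write
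$u_i$ for the copy of $u\in\Ll_{0,1}^A$ in the $i$-th factor. Each map
$u\mapsto u_i$ is a morphism of algebras, and a pure tensor is the product of its
factors taken from left to right. Two factors are exchanged by the action of
$R=q^{H\otimes H/2}\sum_k\theta_kE^{(k)}\otimes F^{(k)}$, where
\[
\theta_k=q^{k(k-1)/2}(q-q^{-1})^k[k]!=q^{-k}\prod_{s=1}^k(q^{2s}-1).
\]
That is, for $i<j$ and homogeneous $u$, $v$,
\begin{equation}\label{exchange}
v_ju_i=q^{2|u||v|}\sum_{k\geq0}\theta_k\,
\big(u\cdot E^{(k)}\big)_i\big(v\cdot F^{(k)}\big)_j.
\end{equation}
In particular the elements $\omega_i$ are central in $\Ll_{0,n}^A$.

\subsection{Specialization}
Put $\Ll_{0,n}^\e=\Ll_{0,n}^A/(q-\e)\Ll_{0,n}^A$. The polynomial
$h=l(q^l-q^{-l})$ has a simple zero at $\e$. For $x,y\in\Zz(\Ll_{0,n}^\e)$ with
lifts $\tilde x,\tilde y\in\Ll_{0,n}^A$, one sets
\begin{equation}\label{QCA}
\{x,y\}_{\rm QCA}=\frac{\tilde y\tilde x-\tilde x\tilde y}{h}\bigg|_{q=\e}.
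\end{equation}
For fixed $\tilde x$ the right hand side makes sense for all $y\in\Ll_{0,n}^\e$.
It defines a derivation of $\Ll_{0,n}^\e$, which therefore preserves the center.
Changing $\tilde x$ adds an inner derivation, which vanishes on the center. So
\eqref{QCA} is well defined. It inherits antisymmetry and the Jacobi identity
from the commutator, and hence it is a Poisson bracket.

\section{Center of $\Ll_{0,n}^\e$}\label{center}

Throughout this section $q=\e$. Since $l$ is odd, $\e^2$ has order $l$.

\subsection{The case of one loop}

\begin{prop}\label{oneloop}
The algebra $\Ll_{0,1}^\e$ has no zero divisors, and \eqref{Frdef} defines an
isomorphism $\Oo(\tilde G)\to\Zz(\Ll_{0,1}^\e)$.
\end{prop}

\begin{proof}
By Lemma~\ref{basis} the homogeneous elements are the $b^kf$ and $c^kf$ with
$f\in\mc[\omega,d]$. By \eqref{rel} a product of two non zero homogeneous
elements is non zero. The first claim follows by taking top degree components.

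The element $d^l$ is central, and $b^l$, $c^l$ commute with $d$. Moreover
\eqref{rel} gives
\begin{align*}
cb^l-b^lc&=-\e^{-2}\big(p(\e d)-p(\e^{1-2l}d)\big)b^{l-1}=0,\\
bc^l-c^lb&=-\e^{-2}\big(p(\e^{-1}d)-p(\e^{2l-1}d)\big)c^{l-1}=0.
\end{align*}
So $b^l$ and $c^l$ are central. Next,
$b^mc^m=-\e^{-2}p(\e^{1-2m}d)\,b^{m-1}c^{m-1}$, and $\e^{1-2m}$ runs over all
$l$-th roots of unity for $1\leq m\leq l$. Writing formally $\omega=s+s^{-1}$, so
that $p(x)=(1-sx)(1-s^{-1}x)$, we obtain
\begin{equation}\label{det}
b^lc^l=-\prod_{m=1}^lp(\e^{1-2m}d)=-(1-s^ld^l)(1-s^{-l}d^l)
=\big(T_l(\omega)-d^l\big)d^l-1.
\end{equation}
Eliminating $\ua=T_l(\uw)-\ud$, we see that $\Oo(\tilde G)$ is generated by
$\uw,\ub,\uc,\ud$ with the single relation
\begin{equation}\label{classdet}
\ub\,\uc=\big(T_l(\uw)-\ud\big)\ud-1.
\end{equation}
Hence \eqref{Frdef} defines a morphism to the center. It sends the spanning
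monomials $\ub^k\uw^r\ud^s$ and $\uc^k\uw^r\ud^s$ to distinct elements of the
basis of Lemma~\ref{basis}, so it is injective.

The center is graded. Let $z=b^kf$ or $c^kf$ be a non zero central element. From
$dz=\e^{\pm2k}zd$ we get $l\mid k$. So $b^k$ and $c^k$ are central, and then so
is $f$. Finally $f(\omega,d)\,b=b\,f(\omega,\e^2d)$ forces
$f\in\mc[\omega,d^l]$. Thus $z$ lies in the image.
\end{proof}

\subsection{The general case}

\begin{lem}\label{transparent}
If $z\in\Zz(\Ll_{0,1}^\e)$, then $z_i$ is central in $\Ll_{0,n}^\e$ for every
$i$.
\end{lem}

\begin{proof}
We may take $z$ among the generators $\omega$, $b^l$, $c^l$, $d^l$, whose degrees
are divisible by $l$. By \eqref{action}, \eqref{dm} and $[l]=0$, the operator $E$
kills $\omega$, $c^l$ and $d^l$. Applying it to \eqref{det} gives
$(b^l\cdot E)c^l=0$, so it kills $b^l$ too. Likewise $F$ kills $\omega$, $b^l$,
$d^l$, and hence $c^l$.

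Now take $u=z$ or $v=z$ in \eqref{exchange}. The prefactor is $1$. The terms with
$0<k<l$ vanish because $[k]!\neq0$ and $z\cdot E=z\cdot F=0$. Those with
$k\geq l$ vanish because $\theta_k=0$. So $z_i$ commutes with the other factors.
\end{proof}

\begin{teo}\label{centerteo}
We have $\Zz(\Ll_{0,n}^\e)=\Zz(\Ll_{0,1}^\e)^{\otimes n}$ as algebras.
\end{teo}

\begin{proof}
Lemma~\ref{transparent} shows that the right hand side, with its usual product,
is a central subalgebra.

Grade the vector space $\Ll_{0,n}^\e$ by $\mz^n$, using the degrees in the $n$
factors, and order $\mz^n$ lexicographically. Denote by $*$ the product of the
ordinary tensor product algebra $(\Ll_{0,1}^\e)^{\otimes n}$. If $x$ and $y$ have
multidegrees $\mu$ and $\nu$, then
\begin{equation}\label{triangular}
xy=\e^{2\sum_{i<j}\nu_i\mu_j}\;x*y+(\text{terms of multidegree}<\mu+\nu).
\end{equation}
Indeed, for pure tensors one computes $xy$ by moving the $i$-th factor of $y$
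past the $j$-th factor of $x$ by \eqref{exchange}, once for each pair $i<j$. The
terms with $k=0$ give the first summand. A term with $k>0$ lowers the $i$-th
degree and raises the $j$-th one, so it lowers the multidegree.

Let $z\neq0$ be central, and let $z_\mu$ be its component of highest multidegree.
For $y$ of multidegree $\nu$, the components of multidegree $\mu+\nu$ in $zy=yz$
give
\begin{equation}\label{top}
\e^{2\sum_{i<j}\nu_i\mu_j}\;z_\mu*y=\e^{2\sum_{i<j}\mu_i\nu_j}\;y*z_\mu.
\end{equation}
Take $y=d_i$, so that $\nu=0$. Then
$z_\mu*d_i=d_i*z_\mu=\e^{2\mu_i}z_\mu*d_i$. This element is non zero, because
right multiplication by $d$ is injective on $\Ll_{0,1}^\e$. So $l$ divides every
$\mu_i$.

Both scalars in \eqref{top} are therefore equal to $1$, for every $y$. Thus
$z_\mu$ belongs to the center of the ordinary tensor product, which is
$\Zz(\Ll_{0,1}^\e)^{\otimes n}$. Then $z-z_\mu$ is central and has fewer
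components than $z$, and we conclude by induction.
\end{proof}

Proposition~\ref{oneloop} and Theorem~\ref{centerteo} prove
Theorem~\ref{main}(1). Note also that
$\Oo(\tilde G^n)=\Oo(\tilde G)^{\otimes n}$ is a domain, being a tensor product
of commutative domains over $\mc$.

\section{Poisson structure and quantum coadjoint action}

\subsection{The Fock--Rosly bracket}
Let $H=\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$,
$X=\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$,
$Y=\left(\begin{smallmatrix}0&0\\1&0\end{smallmatrix}\right)$, and
\[
\rr=\tfrac14H\otimes H+X\otimes Y,\qquad \rr'=\tfrac14H\otimes H+Y\otimes X.
\]
For a matrix $N$ write $\one N=N\otimes1$ and $\two N=1\otimes N$. The
Fock--Rosly bracket of the daisy graph is
\begin{equation}\label{FRdef}
\big\{\one L_i,\two L_j\big\}_{\rm FR}=\big[\rho_{ij},\two L_j\big],\qquad
\rho_{ij}=\begin{cases}
\rr\one L_i-\one L_i\rr&\text{if }i<j,\\
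\rr\one L_i+\one L_i\rr'&\text{if }i=j,\\
-\rr'\one L_i+\one L_i\rr'&\text{if }i>j.
\end{cases}
\end{equation}
The third line follows from the first by antisymmetry. We use the following
classical result.

\begin{teo}[Fock--Rosly \cite{FR}]\label{FRteo}
The formulas \eqref{FRdef} define a Poisson bracket on $\Oo(G^n)$. The subalgebra
$\Oo(G^n)^G=\Oo(X_G(\Sigma))$ is closed under it, and the induced bracket is the
Atiyah--Bott--Goldman bracket, normalized by the invariant tensor $\rr+\rr'$.
\end{teo}

Taking the trace in the second tensor factor of \eqref{FRdef} shows that each
$\Tr L_j$ is a Casimir function. So the bracket does extend to $\Oo(\tilde G^n)$,
with the $\uw_j$ as Casimir functions.

\begin{lem}\label{moment}
Let $P=L_1\cdots L_n$, with entries $P_{rs}$. For every $j$,
\[
\{P_{21},L_j\}_{\rm FR}=P_{22}[X,L_j],\qquad
\{P_{12},L_j\}_{\rm FR}=P_{22}[Y,L_j].
\]
\end{lem}

\begin{proof}
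Put $\sigma_i=\rr$ for $i<j$ and $\sigma_i=-\rr'$ for $i\geq j$. Then
$\rho_{ij}=\sigma_{i-1}\one L_i-\one L_i\sigma_i$ for all $i$, so the sum given
by the Leibniz rule telescopes:
\begin{equation}\label{telescope}
\big\{\one P,\two L_j\big\}_{\rm FR}
=\Big[\sum_{i=1}^n\one L_1\cdots\one L_{i-1}\,\rho_{ij}\,
\one L_{i+1}\cdots\one L_n,\ \two L_j\Big]
=\big[\rr\one P+\one P\rr',\two L_j\big].
\end{equation}
We have $\rr\one P+\one P\rr'=\frac14(HP+PH)\otimes H+XP\otimes Y+PY\otimes X$.
The entries $(2,1)$ and $(1,2)$ of this tensor in its first factor are $P_{22}X$
and $P_{22}Y$.
\end{proof}

\begin{remk}\label{orientation}
The case $i=j$ of \eqref{FRdef} is the semiclassical limit of the reflection
equation which defines $\Ll_{0,1}^A$. In \cite{BR1} this bracket is printed with
the terms $\two L\rr'\one L-\one L\rr\two L$ in place of
$\one L\rr'\two L-\two L\rr\one L$. The printed formulas are those satisfied by
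the matrices $L_i^{-1}$, so they correspond to the opposite orientation of the
loops. To use them, compose $\Fr$ with the automorphism $L_i\mapsto L_i^{-1}$ of
$\Oo(\tilde G^n)$, which fixes the $\uw_i$ and commutes with conjugation.
\end{remk}

\subsection{The Frobenius map is Poisson}\label{poisson}

\begin{teo}\label{poissonteo}
For all $f,g\in\Oo(\tilde G^n)$ we have
$\{\Fr(f),\Fr(g)\}_{\rm QCA}=\Fr(\{f,g\}_{\rm FR})$.
\end{teo}

\begin{proof}
Pull $\{\,,\,\}_{\rm QCA}$ back to $\Oo(\tilde G^n)$. We must compare two
antisymmetric biderivations of this domain. The $\uw_i$ are Casimir functions for
both, since the $\omega_i$ are central in $\Ll_{0,n}^A$. By \eqref{classdet}, a
derivation which kills $\uw_i$, $\ud_i$ and one of $\ub_i$, $\uc_i$ kills the
other one as well. So it suffices to compare the brackets on the pair
$(\uc_i,\ud_i)$, and on the pairs in $\{\uc_i,\ud_i\}\times\{\ub_j,\ud_j\}$ for
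$i<j$.

\smallskip
\emph{The classical side.} Lemma~\ref{moment} for one loop gives
$\{\uc_i,L_i\}_{\rm FR}=\ud_i[X,L_i]$. For $i<j$, \eqref{FRdef} reads
\[
\big\{\one L_i,\two L_j\big\}_{\rm FR}
=\tfrac14[H,L_i]\otimes[H,L_j]+[X,L_i]\otimes[Y,L_j].
\]
Dropping the indices, we have
\[
[H,L]=\begin{pmatrix}0&2\ub\\-2\uc&0\end{pmatrix},\qquad
[X,L]=\begin{pmatrix}\uc&\ud-\ua\\0&-\uc\end{pmatrix},\qquad
[Y,L]=\begin{pmatrix}-\ub&0\\ \ua-\ud&\ub\end{pmatrix}.
\]
Hence the five Fock--Rosly brackets are
\begin{equation}\label{five}
\{\uc_i,\ud_i\}=-\uc_i\ud_i,\qquad
\{\uc_i,\ub_j\}=-\uc_i\ub_j,\qquad
\{\uc_i,\ud_j\}=\{\ud_i,\ub_j\}=0,\qquad
\{\ud_i,\ud_j\}=-\uc_i\ub_j.
\end{equation}

\emph{The quantum side.} We compute in $\Ll_{0,n}^A$. Since $c^l\cdot E=0$ and
$b^l\cdot F=0$, the relations \eqref{rel} and \eqref{exchange} give
\[
d_i^lc_i^l=q^{-2l^2}c_i^ld_i^l,\qquad
b_j^lc_i^l=q^{-2l^2}c_i^lb_j^l,\qquad
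d_j^lc_i^l=c_i^ld_j^l,\qquad
b_j^ld_i^l=d_i^lb_j^l.
\]
The function $(q^{-2l^2}-1)/h$ takes the value $-1$ at $\e$. So \eqref{QCA}
agrees with the first four brackets in \eqref{five}.

For the last one we iterate \eqref{dm}, using $(cu)\cdot E=c(u\cdot E)$ and
$(ub)\cdot F=(u\cdot F)b$. For $0\leq k\leq l$ we get
\[
d^l\cdot E^{(k)}=(-q)^k\kappa_k\,c^kd^{l-k},\qquad
d^l\cdot F^{(k)}=\kappa_k\,d^{l-k}b^k,\qquad
\kappa_k=\frac{1}{[k]!}\prod_{m=l-k+1}^lq^{1-m}[m],
\]
and both elements vanish for $k>l$. By \eqref{exchange},
\[
d_j^ld_i^l-d_i^ld_j^l
=\sum_{k=1}^l(-q)^k\,\theta_k\,\kappa_k^2\;c_i^kd_i^{l-k}d_j^{l-k}b_j^k.
\]
If $0<k<l$ then $\kappa_k$ vanishes at $\e$. The $k$-th term thus vanishes to
second order, and does not contribute to \eqref{QCA}. For $k=l$, at $q=\e$ we
have
\[
(-q)^l=-1,\qquad \kappa_l=q^{-l(l-1)/2}=1,\qquad
\frac{\theta_l}{h}=\frac1l\prod_{s=1}^{l-1}(\e^{2s}-1)=1.
\]
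Therefore $\{d_i^l,d_j^l\}_{\rm QCA}=-c_i^lb_j^l$, in agreement with
\eqref{five}.
\end{proof}

This proves Theorem~\ref{main}(2).

\subsection{$\Gg$-invariant central elements and characters}\label{invariants}
From now on we identify $\Zz(\Ll_{0,n}^\e)$ with $\Oo(\tilde G^n)$ by $\Fr$.

Let $\Gg$ be the free product of two copies of $(\mc,+)$. For $n=1$, its quantum
coadjoint action is defined in \cite{BR1} by the local flows of the derivations
$z\{x,\cdot\}_{\rm QCA}$ and $-z\{y,\cdot\}_{\rm QCA}$. Here $x=-c^l$, $y=b^l$
and $z=d^{-l}$ are the generators of De Concini--Kac. For arbitrary $n$ we use
the same formulas, with the holonomy $P$ around the outer boundary component in
place of the holonomy of the single loop.

\begin{defi}\label{defaction}
The quantum coadjoint action of $\Gg$ is generated by the local flows of the
derivations
\[
\Ee=-P_{22}^{-1}\{P_{21},\cdot\}_{\rm QCA},\qquad
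\Ff=-P_{22}^{-1}\{P_{12},\cdot\}_{\rm QCA}
\]
of $\Zz(\Ll_{0,n}^\e)[P_{22}^{-1}]$. Its algebra of invariants
$\Zz(\Ll_{0,n}^\e)^\Gg$ consists of the central elements killed by $\Ee$
and~$\Ff$.
\end{defi}

By the comments after \eqref{QCA}, $\Ee$ and $\Ff$ are restrictions of
derivations of $\Ll_{0,n}^\e[P_{22}^{-1}]$.

\begin{proof}[Proof of Theorem~\ref{main}{\rm(3)}]
By Theorem~\ref{poissonteo} and Lemma~\ref{moment}, for every $j$ we have
\begin{equation}\label{conj}
\Ee(L_j)=-[X,L_j],\qquad \Ff(L_j)=-[Y,L_j],\qquad \Ee(\uw_j)=\Ff(\uw_j)=0.
\end{equation}
So $\Ee$ and $\Ff$ preserve the center. Their flows are defined on the whole of
$\tilde G^n$, and are given by $L_j\mapsto e^{-tX}L_je^{tX}$ and
$L_j\mapsto e^{-tY}L_je^{tY}$. The matrices $e^{tX}$ and $e^{tY}$ generate $G$.
Hence the $\Gg$-orbits are the orbits of simultaneous conjugation, and
$\Zz(\Ll_{0,n}^\e)^\Gg=\Oo(\tilde G^n)^G$.

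The $\Oo(G^n)$-module $\Oo(\tilde G^n)$ is free on the invariant monomials
$\prod_i\uw_i^{k_i}$, $0\leq k_i<l$. Therefore
\[
\Oo(\tilde G^n)^G
=\Oo(G^n)^G[\uw_1,\dots,\uw_n]\big/\big(T_l(\uw_i)-\Tr L_i\big)_{1\leq i\leq n}
=\Oo(\tilde X_G'(\Sigma)).
\]
On $\Oo(G^n)^G$ the bracket is $\{\,,\,\}_{\rm Gold}$ by
Theorems~\ref{poissonteo} and~\ref{FRteo}, and the $\uw_i$ are Casimir functions.
This completes the proof.
\end{proof}

\begin{remk}\label{correction}
By \eqref{conj}, $\Ee$ and $\Ff$ are the sums of the one-loop derivations over
the $n$ factors of $\Zz(\Ll_{0,1}^\e)^{\otimes n}$. In \cite[Section 7.2.2]{BR1}
the sums are taken over the factors of $U_\e^{\otimes n}$ instead, and are pulled
back by the Alekseev map. The two constructions differ when $n\geq2$.

For $n=2$, the first derivation of \cite{BR1} is
$\Ee^\Delta=\sum_i\hat z^{(i)}\{\hat x^{(i)},\cdot\}_{\rm QCA}$, where in our
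notation
\[
\hat x^{(1)}=-\uc_1\ud_2^{-1},\qquad \hat z^{(1)}=\ud_2P_{22}^{-1},\qquad
\hat x^{(2)}=-\uc_2,\qquad \hat z^{(2)}=\ud_2^{-1}.
\]
Taking the trace in the first tensor factor of \eqref{telescope} gives
$\{L_j,\Tr P\}=[L_j,P]$. Consider the point
\[
L_1=\begin{pmatrix}2&0\\0&1/2\end{pmatrix},\qquad
L_2=\begin{pmatrix}0&-1\\1&1\end{pmatrix}.
\]
There $\uc_1=0$, $\ud_2=1$, $P_{22}=1/2$, $\{\uc_1,\Tr P\}=-3/4$ and
$\{\uc_2,\Tr P\}=0$. So $\Ee^\Delta(\Tr P)$ takes the value $3/2$, although
$\Tr P$ is a function on $X_G(\Sigma)$. The same computation with the last two
loops applies for every $n\geq2$. Thus Theorem~\ref{main}(3) fails for
$\Ee^\Delta$.

The step at fault is the assertion, in the proof of
\cite[Corollary 7.20(1)]{BR1}, that the change of variables given by the Alekseev
map commutes with simultaneous conjugation. Definition~\ref{defaction} involves
no such change of variables.
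\end{remk}

\end{document}
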